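\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{An elementary proof of Lin's theorem\\ on almost representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable amenable $C^*$-algebra and let $H$ be a separable Hilbert space of infinite dimension. H.~Lin proved that an almost multiplicative positive contraction $A\to B(H)$, bounded below modulo the compact operators on a large finite set, is close to a faithful and full representation, provided that $A$ is quasidiagonal and satisfies the UCT. We give a short proof which starts from the completely positive approximation property and uses only convexity in $\R^m$ and basic operator theory. Neither quasidiagonality nor the UCT is needed.

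Lin's theorem for countable amenable groups follows in the same way.
\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space of infinite dimension, let $\cK\subset B(H)$ be the compact operators, and let $\pi:B(H)\to B(H)/\cK$ be the quotient map. This note concerns the following question.

\medskip
{\bf Q}: If a positive contraction $L$ from a separable $C^*$-algebra $A$ to $B(H)$ is nearly multiplicative on a large finite set, must it be near a representation on a prescribed finite set?
\medskip

For maps into matrix algebras, the question contains the problems of almost commuting self-adjoint matrices \cite{Lin97} and almost commuting unitaries \cite{V83}. Recent work on finite dimensional approximate representations of groups can be found in \cite{W} and \cite{FW}. For $B(H)$ the answer is negative in general, even when $A$ is commutative \cite[Section 8]{Lin}. Lin discovered that it becomes positive, for a large class of algebras, once $\pi\circ L$ is bounded below on a large finite set. We prove his main theorem in the following form.

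\begin{thm}\label{Main}
Let $A$ be a separable amenable $C^*$-algebra. Given $\ep>0$, a finite set $\cF\subset A$ and $0<\sigma\le 1$, one can find $\delta>0$ and a finite set $\cG\subset A$ with the following property. Whenever $L:A\to B(H)$ is a positive linear contraction with
\begin{equation}\label{hyp}
\|L(ab)-L(a)L(b)\|<\delta\quad\text{and}\quad\|\pi(L(a))\|\ge\sigma\|a\|\qquad(a,b\in\cG),
\end{equation}
some faithful and full representation $h:A\to B(H)$ satisfies $\|L(a)-h(a)\|<\ep$ for all $a\in\cF$.
\end{thm}

This is \cite[Theorem 1.3]{Lin}, with the two test sets there taken equal, and without the assumptions that $A$ be quasidiagonal and satisfy the UCT. It also contains \cite[Theorem 1.1]{Lin}, because $\pi$ is isometric on any $C^*$-subalgebra which meets $\cK$ trivially.

We recover Lin's result for groups \cite[Theorem 1.5]{Lin} as well. In it $\tilde\phi$ denotes the linear extension of $\phi$ to $\C[G]$, which carries the norm of $C^*_r(G)$. The space $H$ is still separable, as it is in the abstract and the proofs of \cite{Lin}.

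\begin{thm}\label{Group}
Let $G$ be a countable amenable group. Given $\ep>0$, a finite set $\cF\subset G$ and $0<\sigma\le1$, one can find $\delta>0$ and finite sets $\cG\subset G$ and $\cS\subset\C[G]$ with the following property. Whenever $\phi$ maps $G$ into the unitary group of $B(H)$ and
\begin{equation}\label{ghyp}
\|\phi(st)-\phi(s)\phi(t)\|<\delta\quad(s,t\in\cG),\qquad\|\pi(\tilde\phi(x))\|\ge\sigma\|x\|\quad(x\in\cS),
\end{equation}
some unital, faithful and full representation $h:C^*_r(G)\to B(H)$ satisfies $\|\phi(s)-h(s)\|<\ep$ for all $s\in\cF$.
\end{thm}

The only earlier proof known to us is Lin's. It uses a stable uniqueness theorem from classification theory (hence the UCT), embeddings into $\mathcal O_2$, an absorption theorem in an ultrapower of the Calkin algebra, the Choi--Effros lifting theorem and Voiculescu's Weyl--von Neumann theorem. Quasidiagonality serves to remove a compact error. For groups, the theorems of Tu and of Tikuisis--White--Winter are needed to verify the hypotheses.

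None of these results is used here. We replace $L$ by a sequence $\phi$ of better and better almost representations and work in $B(H)$, so that no compact error arises. A convexity argument shows that every state of $A$, multiplied by an infinite dimensional identity operator, is asymptotically a compression of $\phi$. By amenability, so is every other sequence $\psi$ of almost representations. Applied to $\psi\oplus\psi\oplus\cdots$, this shows that $\phi$ absorbs $\psi$. A full representation absorbs $\phi$ for the same reason, so the two are equivalent.

The individual techniques are classical. Lemma \ref{Lconvex} restates known properties of the joint essential numerical range (see \cite{FSW}, \cite{LP}), and Lemma \ref{Lstate} is an asymptotic form of Glimm's lemma \cite{Gl}. The passage from states to matrix valued maps, and from compressions to absorption, follows Arveson's proof \cite{Ar} of Voiculescu's theorem \cite{V76}. Realizing a nuclear map as a single compression is familiar from \cite{KP}, \cite{EK} and \cite{Ga}. The closest relatives of Theorem \ref{Tabsorb} that we know are Gabe's uniqueness theorem for nuclear $\mathcal O_2$-stable homomorphisms \cite{Ga}, and the theorem of Gerhold and Shalit \cite{GS}, extending \cite{GPSS}, that unitary tuples which nearly dilate each other have nearly unitarily equivalent infinite ampliations. Our contribution is the observation that Lin's fullness condition lets these techniques act directly on almost multiplicative maps.

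Section 2 fixes the notation. Section 3 contains the absorption argument. Theorems \ref{Main} and \ref{Group} are deduced from it in Sections 4 and 5.

\section{Fullness and asymptotic representations}

\begin{df}
The letters $H$ and $H'$ stand for separable infinite dimensional Hilbert spaces, and homomorphisms preserve adjoints. For sequences of operators, $x_n\approx y_n$ means that $\|x_n-y_n\|\to0$. For a $C^*$-algebra $B$ put $B_\infty=l^\infty(B)/c_0(B)$.

A representation $h:A\to B(H)$, possibly degenerate, is \emph{full} if $h(a)$ generates $B(H)$ as a closed ideal for every nonzero $a\ge0$. Since $\cK$ is the largest proper closed ideal of $B(H)$, this says that $\pi\circ h$ is injective. Full representations are therefore faithful.
\end{df}

\begin{df}\label{Damen}
\emph{Amenable} means nuclear. For a unital algebra $A$ we use this in its standard form: for every finite $\cF\subset A$ and $\ep>0$ there are $k\ge1$ and unital completely positive maps $\alpha:A\to M_k$ and $\beta:M_k\to A$ with $\|\beta(\alpha(a))-a\|<\ep$ for $a\in\cF$. A non-unital algebra $A$ is amenable exactly when its unitization $\tilde A$ is. See \cite[Sections 2.2 and 2.3]{BO}.
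\end{df}

\begin{df}
Let $A$ be unital. An \emph{asymptotic representation} of $A$ on $H$ is a sequence $\phi=\{\phi_n\}$ of $*$-preserving linear maps $A\to B(H)$ such that
\[
\sup_n\|\phi_n(a)\|<\infty,\qquad\phi_n(1)\approx1,\qquad\phi_n(ab)\approx\phi_n(a)\phi_n(b)\qquad(a,b\in A).
\]
We call it \emph{full} if $\liminf_n\|\pi(\phi_n(a))\|>0$ for every $a\ne0$.

An asymptotic representation induces a homomorphism $A\to B(H)_\infty$, so
\begin{equation}\label{bound}
\limsup_n\|\phi_n(a)\|\le\|a\|\qquad(a\in A).
\end{equation}
Applying $\phi_n$ entrywise gives an asymptotic representation $\phi^{(k)}$ of $M_k(A)$ on $H^k$. It is full if $\phi$ is, since the norm of a matrix over $B(H)/\cK$ dominates the norms of its entries.
\end{df}

\begin{df}
Let $A$ be unital and separable, $\phi$ an asymptotic representation on $H$, and $\psi=\{\psi_n\}$ any sequence of linear maps $A\to B(H')$ obeying the bound \eqref{bound}. We call $\psi$ a \emph{compression} of $\phi$ if there are isometries $V_n:H'\to H$ with $V_n^*\phi_n(a)V_n\approx\psi_n(a)$ for all $a\in A$. It suffices to check the following.
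\begin{itemize}
\item[$(*)$] For each finite $\cF\subset A$ and $\ep>0$, and all sufficiently large $n$, there is an isometry $V:H'\to H$ with $\|V^*\phi_n(a)V-\psi_n(a)\|\le\ep$ for $a\in\cF$.
\end{itemize}
Indeed, let $\{a_j\}$ be dense in $A$. Choose $n_1<n_2<\cdots$ so that $(*)$ provides isometries for $\{a_1,\dots,a_j\}$ and $1/j$ whenever $n\ge n_j$, and use these for $n_j\le n<n_{j+1}$. The required relation then holds for each $a_j$, and by \eqref{bound} for all $a$.
\end{df}

\begin{df}
Let $\phi_n:A\to B(E_n)$ and $\psi_n:A\to B(E_n')$ be maps, where $E_n$ and $E_n'$ are arbitrary Hilbert spaces. Write $\phi\sim\psi$ if there are unitaries $u_n:E_n'\to E_n$ with $u_n^*\phi_n(a)u_n\approx\psi_n(a)$ for all $a\in A$. This is an equivalence relation, and it respects termwise direct sums of two sequences.
\end{df}

\section{Compressions and absorption}

\begin{lem}\label{Lconvex}
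Let $T_1,\dots,T_m\in B(H)$ be self-adjoint and let $\ep>0$. Then at least one of the following holds.
\begin{itemize}
\item[\rm(1)] Some isometry $V:H'\to H$ satisfies $\|V^*T_iV\|\le\ep$ for all $i$.
\item[\rm(2)] Some unit vector $t\in\R^m$ satisfies $\pi(\sum_it_iT_i)\ge\ep1$.
\end{itemize}
\end{lem}

\begin{proof}
For a unit vector $\xi\in H$ put
\[
v(\xi)=(\langle T_i\xi,\xi\rangle)_{i=1}^m\in\R^m,\qquad E_\xi=\{\xi,T_1\xi,\dots,T_m\xi\}^\perp.
\]
For a closed subspace $E\subset H$ of finite codimension, let $W_E$ be the closure of $\{v(\xi):\xi\in E,\ \|\xi\|=1\}$. These nonempty compact sets are directed downwards, so $W=\bigcap_EW_E$ is nonempty and compact.

The set $W$ is convex. To see this, take $\lambda,\mu\in W$, $s\in[0,1]$ and any $E$. Choose a unit vector $\xi\in E$ with $v(\xi)$ as close as we like to $\lambda$, and then a unit vector $\eta\in E\cap E_\xi$ with $v(\eta)$ as close as we like to $\mu$. The cross terms vanish, so $v$ takes the value $sv(\xi)+(1-s)v(\eta)$ at the unit vector $\sqrt s\,\xi+\sqrt{1-s}\,\eta\in E$. Hence $s\lambda+(1-s)\mu\in W_E$.

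Let $w$ be the point of $W$ nearest to $0$. If $|w|<\ep$, choose successively unit vectors $\xi_j\in\bigcap_{l<j}E_{\xi_l}$ with $|v(\xi_j)|<\ep$. Let $V$ send an orthonormal basis of $H'$ to $\xi_1,\xi_2,\dots$. Each $V^*T_iV$ is diagonal with entries of modulus less than $\ep$, so (1) holds.

If $|w|\ge\ep$, put $t=w/|w|$ and $T=\sum_it_iT_i$. By convexity, $t\cdot\lambda\ge\ep$ for all $\lambda\in W$. Let $r<\ep$. By compactness, the open set $\{\lambda:t\cdot\lambda>r\}$ contains some $W_E$. Thus $PTP\ge rP$, where $P$ is the projection onto $E$. As $\pi(P)=1$, we get $\pi(T)\ge r1$. Letting $r\to\ep$ gives (2).
\end{proof}

\begin{lem}\label{Lstate}
Let $\phi$ be a full asymptotic representation of a unital separable $C^*$-algebra $A$ on $H$, and let $f$ be a state of $A$. Then the constant sequence of maps $a\mapsto f(a)1_{H'}$ is a compression of $\phi$.
\end{lem}

\begin{proof}
The algebra $A$ is spanned by $1$ and the self-adjoint elements of $\ker f$. Since $\phi_n(1)\approx1$, we need only check $(*)$ for self-adjoint $a_1,\dots,a_m\in\ker f$. Suppose that it fails for some $\ep$. For infinitely many $n$, Lemma \ref{Lconvex} then gives a unit vector $t^{(n)}\in\R^m$ with $\sum_it^{(n)}_i\pi(\phi_n(a_i))\ge\ep1$. Pass to a subsequence of these $n$ along which $t^{(n)}\to t$, and put $b=\sum_it_ia_i$.

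Along this subsequence the maps $\pi\circ\phi_n$ induce a unital homomorphism $\Phi:A\to(B(H)/\cK)_\infty$ with $\Phi(b)\ge\ep1$. Fullness makes $\Phi$ injective, so $b\ge\ep1$. This contradicts $f(b)=0$.
\end{proof}

\begin{lem}\label{Lcompress}
Let $A$ be a unital separable amenable $C^*$-algebra, and let $\phi$ and $\psi$ be asymptotic representations of $A$ on $H$ and $H'$. If $\phi$ is full, then $\psi$ is a compression of $\phi$.
\end{lem}

\begin{proof}
We check $(*)$. Given $\cF$ and $\ep$, take $k$, $\alpha$ and $\beta$ from Definition \ref{Damen}. Let $e_i$ be the standard basis of $\C^k$ and $e_{ij}$ the matrix units. The formula $f(e_{ij}\otimes a)=\frac1k\alpha(a)_{ij}$ defines a state of $M_k(A)$, namely $\mathrm{id}\otimes\alpha$ followed by the vector state of $k^{-1/2}\sum_ie_i\otimes e_i$. Lemma \ref{Lstate}, applied to $\phi^{(k)}$ and $f$, gives isometries $S_n:(H')^k\to H^k$. Evaluating at $e_{ij}\otimes a$, we see that their components $S_{n,1},\dots,S_{n,k}:(H')^k\to H$ satisfy
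\begin{equation}\label{eS}
S_{n,i}^*\,\phi_n(a)\,S_{n,j}\approx\tfrac1k\,\alpha(a)_{ij}1\qquad(a\in A).
\end{equation}

The matrix $[e_{ij}]\in M_k(M_k)$ is positive, so $[\beta(e_{ij})]=y^*y$ for some $y\in M_k(A)$. Let $Y_{n,j}:H'\to(H')^k$ be the $j$-th column of $\psi_n^{(k)}(y)$. Then
\begin{equation}\label{eY}
Y_{n,i}^*Y_{n,j}\approx\psi_n(\beta(e_{ij})).
\end{equation}

Put $X_n=\sqrt k\,\sum_jS_{n,j}Y_{n,j}$, a bounded sequence of operators $H'\to H$. By \eqref{eS} and \eqref{eY},
\[
X_n^*\phi_n(a)X_n\approx\sum_{i,j}\alpha(a)_{ij}\,Y_{n,i}^*Y_{n,j}\approx\psi_n(\beta(\alpha(a)))\qquad(a\in A).
\]
Taking $a=1$ gives $X_n^*X_n\approx1$. So $V_n=X_n(X_n^*X_n)^{-1/2}$ is an isometry for large $n$, and $V_n\approx X_n$. By \eqref{bound} for $\psi$,
\[
\limsup_n\|V_n^*\phi_n(a)V_n-\psi_n(a)\|\le\|\beta(\alpha(a))-a\|<\ep\qquad(a\in\cF).\qedhere
\]
\end{proof}

\begin{thm}\label{Tabsorb}
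Let $\phi$ and $\psi$ be asymptotic representations of a unital separable amenable $C^*$-algebra on $H$ and $H'$. If $\phi$ is full, then $\phi\sim\psi\oplus\phi$. If both are full, then $\phi\sim\psi$.
\end{thm}

\begin{proof}
Infinite repetition does not change norms, so the maps $\theta_n=\psi_n\oplus\psi_n\oplus\cdots$ form an asymptotic representation. Clearly $\psi\oplus\theta\sim\theta$. Lemma \ref{Lcompress} gives isometries $V_n$ with $V_n^*\phi_n(a)V_n\approx\theta_n(a)$ for all $a$. Put $P_n=V_nV_n^*$ and $z_n=(1-P_n)\phi_n(a)V_n$. Then
\begin{align*}
z_n^*z_n&=V_n^*\phi_n(a^*)\phi_n(a)V_n-(V_n^*\phi_n(a^*)V_n)(V_n^*\phi_n(a)V_n)\\
&\approx\theta_n(a^*a)-\theta_n(a^*)\theta_n(a)\approx0.
\end{align*}
The same holds with $a^*$ in place of $a$, so both off-diagonal corners of $\phi_n(a)$ with respect to $P_n$ tend to zero. Hence $\phi\sim\theta\oplus\chi$, where $\chi_n(a)$ is the corner of $\phi_n(a)$ on $(1-P_n)H$. Therefore
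\[
\psi\oplus\phi\sim\psi\oplus\theta\oplus\chi\sim\theta\oplus\chi\sim\phi.
\]
If $\psi$ is also full, exchanging the roles gives $\psi\sim\phi\oplus\psi\sim\phi$.
\end{proof}

\section{Almost representations}

It remains to pass to sequences and to take care of the unit.

\begin{proof}[\bf The proof of Theorem \ref{Main}]
We may assume that $A\ne0$. Suppose that the theorem fails for some $\ep$, $\cF$ and $\sigma$. Take increasing finite sets $\cG_n$ with dense union in $A$. For each $n$ there is a positive contraction $L_n$ which satisfies \eqref{hyp} for $\cG_n$ and $\delta=1/n$, but admits no $h$ as in the theorem. The maps $L_n$ preserve adjoints. Since they are contractions, density gives
\begin{equation}\label{eL}
L_n(ab)\approx L_n(a)L_n(b),\qquad\liminf_n\|\pi(L_n(a))\|\ge\sigma\|a\|\qquad(a,b\in A).
\end{equation}
Let $B=A$ if $A$ is unital, and $B=\tilde A$ otherwise. We claim that there are a full asymptotic representation $\phi$ of $B$ on $H$ and isometries $w_n\in B(H)$ with
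\begin{equation}\label{ew}
L_n(a)\approx w_n\phi_n(a)w_n^*\qquad(a\in A).
\end{equation}

If $A$ is not unital, take $w_n=1$ and $\phi_n(a+\lambda1)=L_n(a)+\lambda1$. Only fullness needs checking. For $0\ne b\in\tilde A$ there is $a\in A$ with $ba\ne0$, because $A$ is an essential ideal of $\tilde A$. From $\phi_n(b)L_n(a)\approx L_n(ba)$ we get $\|a\|\liminf_n\|\pi(\phi_n(b))\|\ge\sigma\|ba\|>0$.

If $A$ is unital, then $L_n(1)^2\approx L_n(1)$, so there are projections $p_n\approx L_n(1)$, and $L_n(a)\approx p_nL_n(a)p_n$. By \eqref{eL} with $a=1$, all but finitely many $p_n$ have infinite rank, and we discard the other indices. Choose isometries $w_n$ with $w_nw_n^*=p_n$, and put $\phi_n(a)=w_n^*L_n(a)w_n$. Then $\phi_n(1)\approx1$ and \eqref{ew} holds. The homomorphism $x\mapsto w_nxw_n^*$ preserves both $\|x\|$ and $\|\pi(x)\|$, so $\phi$ inherits \eqref{eL}. This proves the claim.

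Let $\rho:B\to B(H)$ be a faithful unital representation of infinite multiplicity. Then $\pi\circ\rho$ is injective, so the constant sequence $\rho$ is full. By Theorem \ref{Tabsorb} there are unitaries $u_n$ with $\phi_n(b)\approx u_n\rho(b)u_n^*$ for all $b\in B$. The maps
\[
h_n(a)=w_nu_n\rho(a)u_n^*w_n^*\qquad(a\in A)
\]
are faithful and full representations, and $L_n(a)\approx h_n(a)$ by \eqref{ew}. For large $n$ this contradicts the choice of $L_n$.
\end{proof}

\section{Amenable groups}

We use the standard fact that, for a discrete amenable group $G$, the algebra $C^*_r(G)$ is nuclear and equals the full group $C^*$-algebra \cite[Theorem 2.6.8]{BO}.

\begin{proof}[\bf The proof of Theorem \ref{Group}]
Put $A=C^*_r(G)$. Take increasing finite sets $\cG_n$ with union $G$, and increasing finite sets $\cS_n\subset\C[G]$ with dense union in $A$. If the theorem fails, there are maps $\phi_n$ which satisfy \eqref{ghyp} for $\cG_n$, $\cS_n$ and $\delta=1/n$, but admit no $h$. Together they define a group homomorphism from $G$ to the unitary group of $B(H)_\infty$, which extends to a unital homomorphism $\Phi:A\to B(H)_\infty$.

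Choose a basis of the real vector space of self-adjoint elements of $A$. Lift the image under $\Phi$ of each basis vector to a bounded sequence of self-adjoint operators, and extend complex linearly. The result is an asymptotic representation $\psi$ of $A$ with $\psi_n(x)\approx\tilde\phi_n(x)$ for $x\in\C[G]$. The inequality $\liminf_n\|\pi(\psi_n(x))\|\ge\sigma\|x\|$ holds on $\bigcup_n\cS_n$, and hence on $A$ by \eqref{bound}. So $\psi$ is full.

Let $\rho:A\to B(H)$ be a faithful unital representation of infinite multiplicity. Theorem \ref{Tabsorb} gives unitaries $u_n$ with $\phi_n(s)\approx\psi_n(s)\approx u_n\rho(s)u_n^*$ for all $s\in G$. For large $n$, the representation $h=u_n\rho(\cdot)u_n^*$ contradicts the choice of $\phi_n$.
\end{proof}

\end{document}
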